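\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ed{\mathrm{d}}
\def\R{\mathbb R}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\pr{\operatorname{pr}}
\def\gr{\operatorname{gr}}
\def\II{\mathrm{II}}
\def\W{\wedge}
\def\<{\langle}
\def\>{\rangle}

\title{On Absolute Equivalence in Corank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Cartan's 1914 theorem on absolute equivalence from Pfaffian systems of corank $2$ to those of corank $3$. Every such system reduces to a normal system, and two normal systems are absolutely equivalent exactly when they are related by elementary transformations that we call flips. The result holds both with and without a distinguished independent variable, so it covers dynamic equivalence of control systems with $2$ inputs. We deduce that absolute equivalence coincides with ordinary equivalence for generic rank $3$ distributions in dimension at least $6$, and for generic time-varying control-affine systems with $2$ inputs and at least $4$ states. Both bounds are sharp.
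\end{abstract}

\maketitle

\section{Introduction}

Two underdetermined systems of ODEs are \emph{absolutely equivalent} when their solutions correspond one-to-one through formulas involving finitely many derivatives. Hilbert \cite{Hilbert} showed that the equation $\dot x=\ddot y^{\,2}$ cannot be solved by such formulas in terms of an arbitrary function. Cartan then settled the equivalence problem for all systems whose solutions depend on one arbitrary function, that is, for Pfaffian systems of corank $2$.

\begin{theorem}\cite{Cartan}\label{CartanThm}
Near a generic point, a Pfaffian system of corank $2$ is an iterated total prolongation of a system that is not itself a total prolongation. Two systems of the latter kind are absolutely equivalent if and only if they are isomorphic.
\end{theorem}

The same problem arises in control theory, where the independent variable is time and must be preserved. Absolute equivalence of control systems $\dot{\bf x}={\bf f}(t,{\bf x},{\bf u})$ is then called \emph{dynamic equivalence}, and the systems equivalent to a controllable linear one are called \emph{flat} \cite{Sluis,FLMR}. We speak of the \emph{timed} setting when $t$ is to be preserved, and of the \emph{free} setting, which is Cartan's, when it is not. A control system with $2$ inputs has corank $3$. This leads to the question: \emph{What replaces Theorem \ref{CartanThm} in corank $3$?}

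The difficulty is that the order of an equivalence is not known in advance. Sluis \cite{Sluis} proved that every Cartan prolongation extends to a total prolongation. Building on this, Clelland and Hu \cite{CH} described the regular Cartan prolongations in corank $3$ and characterized linearizability after a given number of differentiations. Flatness with $2$ inputs has been characterized for driftless systems \cite{MR94} and for linearizations of low order \cite{Pomet97,NR,GKS}; see also \cite{AP}.

Less is known about equivalences between arbitrary systems. Stackpole \cite{Stackpole} treated control-affine systems with $3$ states, and Clelland, Hu and Stackpole \cite{CHS} found constraints on the orders of an equivalence and its inverse. The closest predecessor of our results is Pomet's extension \cite{Pomet09} of the ruled manifold criterion \cite{Rouchon,Sluis93}: dynamically equivalent systems with equally many states are either statically equivalent or both ruled. That theorem gives no information about control-affine systems, since these are always ruled.

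We answer the question by means of two operations. A \emph{reduction} $Z\to X$ is the inverse of a Cartan prolongation of order $1$; it lowers the dimension by one. A \emph{flip} is a pair of distinct reductions
\[
X\longleftarrow Z\longrightarrow\bar X
\]
of a system $Z$ that is not a total prolongation; it replaces $X$ by $\bar X$. For example, let $a_{00},a_{01},a_{10},a_{11}$ be independent vector fields, and consider the curves tangent to the quadric cone with generators
\[
a_{00}+\lambda a_{10}+\nu a_{01}+\lambda\nu a_{11}.
\]
Adjoining either $\lambda$ or $\nu$ as a variable gives the two sides of a flip:
\begin{equation}\label{quadric}
\<\partial_\lambda,\ a_{00}+\lambda a_{10},\ a_{01}+\lambda a_{11}\>,\qquad
\<\partial_\nu,\ a_{00}+\nu a_{01},\ a_{10}+\nu a_{11}\>.
\end{equation}
We call a system \emph{normal} if no finite sequence of flips, possibly empty, turns it into a system that has a reduction.

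\begin{theorem}\label{MainThm}
In both the free and the timed setting, the following hold near generic points.
\begin{enumerate}[\bf i.]
\item Every system of corank $3$ can be brought to a normal system by finitely many reductions and flips. A system is normal if and only if it has the least dimension in its absolute equivalence class.
\item Two normal systems are absolutely equivalent if and only if a finite sequence of flips turns one of them into a system isomorphic to the other.
\item Suppose that a class contains a system with Cauchy characteristics. Then it contains, up to isomorphism, exactly one product $N\times\R$ in which $N$ has corank $2$ and is not a total prolongation. This product is normal.
\item In any other class, every system is a Cartan prolongation of a normal one, and every absolute equivalence between normal systems is a composition of flips and an isomorphism.
\end{enumerate}
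\end{theorem}

No restriction is placed on the order of the equivalence, and controllability is not assumed. Flips cannot be omitted: Example \ref{TwoEx} gives a class with exactly two normal systems, and they are not isomorphic. For most systems, however, Cartan's statement holds unchanged.

\begin{theorem}\label{GenericThm}
Let $n\ge6$ in the free setting, or $n\ge5$ in the timed setting. There exist an integer $r$ and a proper algebraic subset $\Sigma$ of the space of $r$-jets of rank $3$ distributions on $\R^n$ with the following property. If the $r$-jet of a system $X$ lies outside $\Sigma$ at a dense set of points, then every system absolutely equivalent to $X$ is a Cartan prolongation of $X$. In particular, every absolute equivalence between two such systems is an isomorphism.
\end{theorem}

Thus a generic system of three Pfaffian equations in six variables has no invertible parametrization by arbitrary functions, even if the independent variable may be changed. In lower dimensions all bracket-generating systems are equivalent to the trivial one (compare \cite{MR95}), so the bounds on $n$ are sharp.

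Theorem \ref{MainThm} replaces transformations of unknown order by elementary ones that take place in bounded dimension. It does not bound the number of flips, and we do not claim a decision procedure for all systems.

Several ideas in the proof come from earlier work. Lemma \ref{OrderOne}.{\bf iii} is Sluis's extension argument. The relative position in Section \ref{PosSec} is akin to the rank matrix of \cite{CHS}. Alternately removing integrators and prolonging along a ruling is the basis of the test in \cite{GKS} for linearizability by a feedback of dimension at most $2$. The overall strategy is peak reduction, as in combinatorial group theory, and the terminology is borrowed from birational geometry. The main new step is Theorem \ref{ChainThm}, which excludes peaks of every height and length.

The plan is as follows. Section \ref{FlipSec} introduces reductions and flips. Section \ref{ChainSec} proves Theorem \ref{ChainThm}. Section \ref{NormalSec} treats systems with Cauchy characteristics and proves Theorem \ref{MainThm}. Section \ref{RigidSec} gives a test for flips, an example, and the proof of Theorem \ref{GenericThm}.

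\subsection{Symbols and Conventions}
All objects are smooth, and all statements are local. A system is considered together with an open set of jets of its integral curves, which we shrink whenever convenient. In particular, all ranks are constant, and each property that we consider holds either everywhere or on no open subset. Since every argument may be started on an arbitrary open set, the conclusions hold near each point of a dense open set.
\begin{quote}
\begin{itemize}
\item[$\<v_1,\dots,v_k\>$:] The span of vector fields over the functions.
\item[$\cD^2$:] The derived distribution $\cD+[\cD,\cD]$.
\item[$\pr^kX$:] The $k$-th total prolongation of $X$.
\item[$D$:] The total derivative.
\item[$T'$:] The module $T+[T,D]$, for a module $T$ of vector fields that contains $D$.
\item[$Z\ge X$:] $Z$ is a Cartan prolongation of $X$.
\end{itemize}
\end{quote}

\section{Reductions and Flips}\label{FlipSec}

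\subsection{Systems and Their Models}

\begin{Def}
A \emph{system} is a manifold $X$ with a rank $3$ distribution $\cD_X$, the annihilator of a Pfaffian system of corank $3$. In the timed setting, $X$ also carries a function $t$ with $\ed t|_{\cD_X}\neq0$, and all maps are required to preserve $t$.
\end{Def}

Unlike \cite{CH}, we allow Cauchy characteristics and integral surfaces. A control system with $2$ inputs is a timed system on the space of $(t,{\bf x},{\bf u})$. If it is control-affine, it is the total prolongation of a timed system on the space of $(t,{\bf x})$.

The total prolongation $\pr X$ is the bundle of lines in $\cD_X$, with its tautological distribution. Let $X^\infty$ be the inverse limit of the $\pr^kX$. Choose functions $t,\sigma,\xi$ whose differentials are independent on $\cD_X$, with dual frame $e_t,e_\sigma,e_\xi$; in the free setting, $t$ is part of the choice. Then $X^\infty$ has coordinates $(X,\sigma_s,\xi_s)_{s\ge1}$, and
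\[
D=e_t+\sigma_1e_\sigma+\xi_1e_\xi+\sum_{s\ge1}\left(\sigma_{s+1}\partial_{\sigma_s}+\xi_{s+1}\partial_{\xi_s}\right).
\]
Writing $\sigma_0=\sigma$, $\xi_0=\xi$, $\partial_{\sigma_0}=e_\sigma$ and $\partial_{\xi_0}=e_\xi$, we have
\begin{equation}\label{shift}
[\partial_{\sigma_s},D]=\partial_{\sigma_{s-1}},\qquad[\partial_{\xi_s},D]=\partial_{\xi_{s-1}}\qquad(s\ge1).
\end{equation}
A function on $X^\infty$ depends locally on finitely many coordinates, and a vector field is a derivation of the functions.

\begin{Def}
An \emph{absolute equivalence} is a diffeomorphism between open subsets of $X^\infty$ and $\bar X^\infty$ that preserves the line field $\<D\>$.
\end{Def}

See \cite{Sluis,CH} for the translation between this definition and the one by a common Cartan prolongation.

Fix an open subset $\cE$ of an infinite prolongation. A \emph{model} is a system $X$ together with an absolute equivalence from $\cE$ onto an open subset of $X^\infty$. We regard functions on $X$ as functions on $\cE$. The projections of $D$ span $\cD_X$, so we identify models that have the same functions. We write $Z\ge X$, and call $Z$ a \emph{Cartan prolongation} of $X$ of \emph{order} $\dim Z-\dim X$, if every function on $X$ is a function on $Z$.

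A model determines three modules of vector fields on $\cE$:
\[
V_X\subset L_X\subset\Delta_X.
\]
They consist of the vector fields whose projections to $X$ are, respectively, zero, proportional to that of $D$, and contained in $\cD_X$. By \eqref{shift},
\[
L_X'=\Delta_X,\qquad\Delta_{\pr X}=L_X.
\]
We use the same letter for a vector field on $X$ and a lift of it to $\cE$.

The Lie bracket induces tensors
\[
\omega_X:\Lambda^2\cD_X\to TX/\cD_X,\qquad\cD_X\otimes(\cD_X^2/\cD_X)\to TX/\cD_X^2,
\]
and these also compute the corresponding brackets of sections of $\Delta_X$ and $\Delta_X^2$. Let $\rho(X)$ be the rank of $\omega_X$. We call $X$ \emph{split} if $\rho(X)\le1$, that is, if it has Cauchy characteristics. If $\rho(X)=2$, then $\ker\omega_X=\Lambda^2K_X$ for a plane field $K_X\subset\cD_X$, and generically $D\notin K_X$.

The quotient $\Delta_X'/\Delta_X$ is $\omega_X(D\W\cD_X)$. Hence it has rank $2$ exactly when $X$ is not split, and
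\begin{equation}\label{rho2}
\Delta_X^2=\Delta_X'\quad\text{if }\rho(X)\le2.
\end{equation}

\subsection{Prolongations of Order One}
If $Z\ge X$ has order $1$, we write $Z\to X$ and call $X$ a \emph{reduction} of $Z$. A \emph{path} is a finite sequence of models in which, of any two neighbors, one is a reduction of the other.

\begin{lemma}\label{OrderOne}\leavevmode
\begin{enumerate}[\bf i.]
\item Let $Z\to X$ be a reduction with fiber coordinate $\lambda$. After exchanging $\sigma$ and $\xi$ if needed,
\begin{equation}\label{fg}
\cD_Z=\<\partial_\lambda,f,g\>,\qquad f=e_t+\psi e_\xi,\qquad g=e_\sigma+\mu e_\xi,
\end{equation}
where $(\mu_\lambda,\psi_\lambda)\ne0$ and $\xi_1=\psi+\mu\sigma_1$.
\item A line field $\ell\subset\cD_Z$, annihilated by $\ed t$ in the timed setting, is the fiber direction of a reduction if and only if $\cD_Z+[\ell,\cD_Z]$ has rank $4$ and is invariant under $\ell$.
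\item Any two models are joined by a path.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\ge X$ have any order, and let $\Pi$ be the image of $\cD_Z$ in $\cD_X$. If $\Pi$ has rank $1$, then $Z\ge\pr X$. If it has rank $3$, then both $(Z,\sigma_s,\xi_s)$ and $(X,\sigma_s,\xi_s)$ are coordinates on $\cE$, so $Z=X$. If it has rank $2$, we may write $\Pi=\<f,g\>$ with $\mu,\psi$ functions on $Z$, and then $\xi_1=\psi+\mu\sigma_1$.

{\bf i.} Here $\Pi$ must have rank $2$, so the fiber direction lies in $\cD_Z$. Since $(X,\sigma_1,\xi_1)$ are independent, $\mu$ and $\psi$ cannot both be functions on $X$.

{\bf ii.} By {\bf i}, the fiber direction of a reduction satisfies the condition. Conversely, if the condition holds, then the rank $4$ distribution descends to a system $X=Z/\ell$, and $\cD_Z$ has the form \eqref{fg}. The equation $\xi_1=\psi+\mu\sigma_1$ and its total derivatives can be solved for $\lambda$ and its total derivatives. Thus $X$ is a model.

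{\bf iii.} For any models $X,\bar X$ we have $\pr^k\bar X\ge X$ for some $k$, and a total prolongation is a composition of two prolongations of order $1$. It therefore suffices to join $Z$ to $X$ when $Z\ge X$ has order $r>0$. We use induction on $r$. If $\Pi$ has rank $1$, then $Z\ge\pr X$ has order $r-2$. If $\Pi$ has rank $2$, let $Z^+\to Z$ be obtained by adjoining the variable $\sigma_1$ and the equation $\ed\sigma=\sigma_1\ed t$. Then $Z^+\ge\pr X$ has order $r-1$.
\end{proof}

Thus a prolongation of order $1$ is a one-parameter family of planes $\Pi(\lambda)\subset\cD_X$. Its \emph{characteristic line} is spanned by
\[
e=\mu_\lambda f-\psi_\lambda g.
\]
A section $y$ of $\Pi$ satisfies $\partial_\lambda y\in\Pi$ exactly when $y\in\<e\>$.

\begin{remark}\label{Krmk}\leavevmode
\begin{enumerate}[\bf A.]
\item Let $Z\to X$ with $X$ not split. Then $\omega_X(g\W f)\neq0$, because $D\in\Pi$. By \eqref{fg}, $\rho(Z)=2$ and $K_Z=\<\partial_\lambda,e\>$.
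\item By Lemma \ref{OrderOne}.{\bf ii}, a model with $\rho=3$ has no reduction. If $\rho(Z)=2$, the fiber direction of any reduction lies in $K_Z$.
\item For $Z=\pr W$ we have $\rho(Z)=2$, and $K_Z$ is tangent to the fibers over $W$. Hence $W$ is a reduction of every reduction of $\pr W$.
\end{enumerate}
\end{remark}

\subsection{Flips}
Let $\rho(Z)=2$, and fix a section $f_0$ of $\cD_Z$ outside $K_Z$. The formula
\[
\II_Z(p,q)=[p,[q,f_0]]\bmod\cD_Z^2\qquad(p,q\in K_Z)
\]
defines a tensor, which is only rescaled when $f_0$ is changed. It is symmetric because $[p,q]\in\cD_Z$. It vanishes for a total prolongation, and the converse is almost true.

\begin{lemma}\label{IIzero}
Suppose that $\rho(Z)=2$ and $\II_Z=0$. In the timed setting, suppose also that $\ed t(K_Z)=0$. Then either $Z$ is a total prolongation, or $\cD_Z^2$ is integrable and $Z$ has a split reduction.
\end{lemma}

\begin{proof}
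The hypothesis says that $K=K_Z$ consists of Cauchy characteristics of $\cD_Z^2$. Suppose that $K$ is integrable, as it is in the timed setting. Then $\cD_Z^2$ descends to a system $W=Z/K$. The map $z\mapsto(\cD_Z/K)_z$ from $Z$ to $\pr W$ is a local isomorphism, since $[K,f_0]$ spans $\cD_Z^2/\cD_Z$.

Otherwise $K$ generates $\cD_Z^2$ under brackets, so $\cD_Z^2$ is integrable. Let $K=\<p,q\>$ and $\ell=p+sq$. The condition of Lemma \ref{OrderOne}.{\bf ii} is that $\ell$ preserve $\cD_Z+\<[p,f_0]+s[q,f_0]\>$, which has corank $1$ in $\cD_Z^2$. This is a single equation of the form $\ell(s)=F(z,s)$, and it can be solved by the method of characteristics. The derived distribution of $Z/\ell$ has rank at most $4$, so $Z/\ell$ is split.
\end{proof}

The second alternative is essentially Goursat's reduction of a $(2,3,5)$ distribution to Monge form.

\begin{Def}
A \emph{flip} is a path $X\leftarrow Z\to\bar X$ in which $X\ne\bar X$ and $Z$ is not a total prolongation. A \emph{descendant} of $X$ is a model obtained from $X$ by a finite sequence, possibly empty, of reductions and flips.
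\end{Def}

\begin{lemma}\label{FlipLemma}
Let $X\leftarrow Z\to\bar X$ be a flip with $X$ not split. Let $A$ and $B$ span the fiber directions over $X$ and $\bar X$, and put $w=[A,[B,D]]$. Then
\begin{enumerate}[\bf i.]
\item $K_Z=\<A,B\>$, $\ \Delta_Z^2=\Delta_Z'=\Delta_X+\Delta_{\bar X}$, and $\II_Z(A,A)=\II_Z(B,B)=0$;
\item $\Delta_X^2=\Delta_X'+\<w\>$ and $\Delta_{\bar X}^2=\Delta_{\bar X}'+\<w\>$;
\item $[A,\Delta_Z^2]$ and $[B,\Delta_Z^2]$ are contained in $\Delta_X^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The modules $\Delta_X=\Delta_Z+\<[A,D]\>$ and $\Delta_{\bar X}=\Delta_Z+\<[B,D]\>$ are preserved by $A$ and $B$, respectively. Together with Remark \ref{Krmk} and \eqref{rho2}, this gives {\bf i}.

The fields $D,A,[B,D]$ project to a frame of $\cD_{\bar X}$, which gives the second formula in {\bf ii}. The first follows in the same way, since $w\equiv[B,[A,D]]\bmod\Delta_Z'$.

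Finally, $A$ preserves $\Delta_X^2\supset\Delta_Z^2$, while $[B,\Delta_X]\subset\Delta_X^2$ and $[B,\Delta_{\bar X}]\subset\Delta_{\bar X}\subset\Delta_X^2$.
\end{proof}

\section{The Structure of a Chain of Flips}\label{ChainSec}

The next theorem says that, if we prolong a system and then flip, we cannot come down anywhere new.

\begin{theorem}\label{ChainThm}
Let $Y$ be a model that is not split, has no split reduction, and is not a total prolongation. Let $i\ge0$ and $k\ge1$, and consider a path
\begin{equation}\label{chain}
\pr^iY\leftarrow X_0\leftarrow Z_1\to X_1\leftarrow Z_2\to\cdots\leftarrow Z_k\to X_k
\end{equation}
in which each $X_{j-1}\leftarrow Z_j\to X_j$ is a flip and $Z_j\ne Z_{j+1}$. Then $k\le i$, $X_k\ge Y$, and $X_k$ has no reduction.
\end{theorem}

The proof occupies this section. Throughout, $t,\sigma,\xi$ are functions on $Y$, and $Dt=1$.

\subsection{Relative Position}\label{PosSec}
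Put $Y_s=\pr^sY$ and $F_s=L_{Y_s}$ for $s\ge0$, and put $F_{-1}=\Delta_Y$ and $F_{-2}=\Delta_Y'$. The map $v\mapsto[v,D]$ induces isomorphisms of rank $2$ modules
\begin{equation}\label{iso}
F_s/F_{s+1}\longrightarrow F_{s-1}/F_s\qquad(s\ge-1).
\end{equation}
For $s\ge0$ this is \eqref{shift}, and for $s=-1$ it holds because $Y$ is not split. We identify all these quotients by \eqref{iso}. For a module $T$, let $\gr_sT$ be the image of $T\cap F_{s-1}$ in $F_{s-1}/F_s$.

Call $T$ a \emph{lattice} if it contains some $F_m$ and if, for every $m$, each element of $T$ is congruent modulo $F_m$ to $[v,D]$ for some $v\in T$. Iterating the equality $L_X=L_{\pr X}+[L_{\pr X},D]$ shows that each $L_X$ is a lattice. Sums of lattices are lattices.

If $T$ is a lattice, then every element of $T'$ is also of the form $[v,D]$ modulo $F_m$, with $v\in T$. Hence $T'$ is a lattice, and \eqref{iso} gives
\begin{equation}\label{gr}
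\gr_sT\subset\gr_sT'=\gr_{s+1}T\qquad(s\ge-1),\quad\text{provided that }T\subset F_{-1}.
\end{equation}

Consequently, if $L_X\subset F_{-1}$, there are integers $a\ge l\ge-1$ such that $\gr_sL_X$ is zero for $s\le l$, is one fixed line for $l<s\le a$, and has rank $2$ for $s>a$. We call $(a,l)$ the \emph{position} of $X$. Note that $F_a\subset L_X\subset F_l$.

\begin{lemma}\label{PosLemma}
If $X$ has position $(a,l)$ with $l\ge0$, then $X$ is not split, $X\ge Y_l$, and $X$ is determined by $L_X$.
\end{lemma}

\begin{proof}
Apply \eqref{gr} to $L_X$ and $L_X'$ and sum over $s$. This shows that $L_X''/L_X'$ has rank $2$, so $X$ is not split.

Let $v\in V_X\subset F_l$, and write $v=\varphi D+v_0$ with $v_0\in V_{Y_l}$. By \eqref{gr}, there is $b\in\Delta_X\subset F_{l-1}$ with $b\notin F_l$. Both $[v,b]$ and $[v_0,b]$ lie in $F_{l-1}=\Delta_{Y_l}$, whereas $[D,b]$ does not, by \eqref{iso}. Thus $\varphi=0$, and $X\ge Y_l$. In particular $t$ is a function on $X$, so $V_X=L_X\cap\ker\ed t$.
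\end{proof}

\begin{lemma}\label{ChainPos}
For $j\le\min(k,i+1)$, the position of $X_j$ is $(i+1+j,\,i-j)$. If also $j\ge1$, the position of $Z_j$ is $(i+1+j,\,i+1-j)$, and $L_{X_{j-1}}=L_{Z_j}+F_{i+j}$.
\end{lemma}

\begin{proof}
Let $Z\to X$, with $X$ in position $(a,l)$. Since $L_Z$ has corank $1$ in $L_X$, there are two possibilities:
\begin{enumerate}[(1)]
\item $Z$ has position $(a+1,l)$, and $L_X=L_Z+F_a$;
\item $a>l$, $Z$ has position $(a,l+1)$, and $L_Z=L_X\cap F_{l+1}$.
\end{enumerate}
As $Y_i$ has position $(i,i)$, the position of $X_0$ is $(i+1,i)$. The arrow $Z_1\to X_0$ is of type (1), since otherwise $Z_1=Y_{i+1}$.

Suppose that $Z_j\to X_{j-1}$ is of type (1), with the stated positions. Then $L_{X_j}\subset\Delta_{Z_j}\subset F_{-1}$, so $X_j$ has a position. The arrow $Z_j\to X_j$ is of type (2), since otherwise $X_j=X_{j-1}$ by Lemma \ref{PosLemma}. Likewise the next arrow $Z_{j+1}\to X_j$ is of type (1), since otherwise $Z_{j+1}=Z_j$.
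\end{proof}

The line $\gr_{i+1}L$ is the same for all the models in Lemma \ref{ChainPos}. We may suppose that it is spanned by $\partial_{\sigma_{i+1}}+\mu\partial_{\xi_{i+1}}$. If one of these models has position $(a,l)$ with $l\ge0$, then by \eqref{gr} its distribution projects onto the plane
\begin{equation}\label{plane}
\<D,\ \partial_{\sigma_l}+\mu\partial_{\xi_l}\>\subset\cD_{Y_l}.
\end{equation}
Hence $\mu$ and $\psi_l:=\xi_{l+1}-\mu\sigma_{l+1}$ are functions on that model.

\subsection{The First $i$ Flips}
Let $w_j$ be the vector field that Lemma \ref{FlipLemma} attaches to the $j$-th flip.

\begin{lemma}\label{FirstFlips}\leavevmode
\begin{enumerate}[\bf i.]
\item The fiber direction of $Z_1\to X_1$ does not project into $K_{X_0}$.
\item If $i\ge1$, then $(Y_i,\mu)$ are coordinates on $X_0$.
\item If $k\le i$, then $\rho(X_k)=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Remark \ref{Krmk}, $\rho(X_0)=\rho(Z_1)=2$. Thus $\Delta_{Z_1}^2$ has corank $1$ in $\Delta_{X_0}^2$. As it contains $\Delta_{X_0}$, it is not integrable. Lemma \ref{IIzero} now shows that $\II_{Z_1}\neq0$. Therefore
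\begin{equation}\label{w1}
w_1\notin\Delta_{Z_1}^2,\qquad\Delta_{X_0}^2=\Delta_{Z_1}^2+\<w_1\>.
\end{equation}

{\bf i.} Let $A,B$ belong to the first flip. If $B$ projected into $K_{X_0}$, then $\omega_{X_0}(B\W\cdot)$ would have rank $1$. This would give $[B,[A,D]]\in\Delta_{X_0}+\<[B,D]\>=\Delta_{Z_1}^2$, contrary to \eqref{w1}.

{\bf ii.} Suppose that $\mu$ is a function on $Y_i$. The characteristic line of the planes \eqref{plane} with $l=i$ is then annihilated by $\ed t$, so $K_{X_0}=\cD_{X_0}\cap\ker\ed t$. But $Bt=0$, because $X_1\ge Y_{i-1}$. This contradicts {\bf i}.

{\bf iii.} Consider the lattice $T=F_{i+2}+L_{X_k}\subset F_0$. By \eqref{gr}, $\gr_iT''=\gr_{i+2}T=\gr_{i+2}L_{X_k}$, which has rank $1$. Hence $F_{i-1}\not\subset T''$.

By Lemma \ref{ChainPos}, $L_{X_j}\subset T$ for $1\le j\le k$, so $\Delta_{X_j}'\subset T''$ for these $j$. Suppose that $\rho(X_k)\le2$. Then $\Delta_{X_k}^2\subset T''$ by \eqref{rho2}. Lemma \ref{FlipLemma}.{\bf ii} shows successively that $w_k,w_{k-1},\dots,w_1$ lie in $T''$. Also $\Delta_{Z_1}^2\subset\Delta_{X_1}'\subset T''$. By \eqref{w1},
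\[
F_{i-1}=\Delta_{Y_i}\subset\Delta_{X_0}^2\subset T'',
\]
a contradiction.
\end{proof}

By Lemma \ref{PosLemma} and Remark \ref{Krmk}.{\bf B}, this proves Theorem \ref{ChainThm} when $k\le i$.

\subsection{The Equation of the Next Flip}
From now on, suppose that $k\ge i+1$. We will prove that
\begin{equation}\label{goal}
\rho(Y)=2,\qquad\II_Y=0,\qquad\text{and }\ \ed t(K_Y)=0\ \text{ in the timed setting.}
\end{equation}
By Lemma \ref{IIzero}, this contradicts the hypotheses on $Y$.

Write $X=X_i$, $Z=Z_{i+1}$ and $\psi=\psi_0$, and let $A,B$ belong to the flip $X\leftarrow Z\to X_{i+1}$. By \eqref{plane}, both $\cD_X$ and $\cD_Z$ project onto
\[
\Pi=\<f,g\>\subset\cD_Y,\qquad f=e_t+\psi e_\xi,\qquad g=e_\sigma+\mu e_\xi,
\]
and $\mu,\psi$ are functions on $X$. Choose a function $\zeta$ on $Z$ with $A\zeta=1$. For $y\in\Pi$, let $\tilde y\in\cD_Z$ be the lift of $y$ that annihilates $\zeta$. Put
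\[
\mu_t=\tilde f\mu,\qquad\mu_\sigma=\tilde g\mu,\qquad\psi_t=\tilde f\psi,\qquad\psi_\sigma=\tilde g\psi.
\]

Let $[\ ,\ ]_0$ denote brackets computed on $Y$ with $\mu,\psi$ held constant. The field $h=[\tilde g,\tilde f]$ projects to $[g,f]_0+(\psi_\sigma-\mu_t)e_\xi$. Set
\[
Q=TY/\big(\cD_Y+\<[g,f]_0\>\big),
\]
and define three linear maps $\Pi\to Q$ by taking the classes of
\[
\iota(y)=\omega_Y(e_\xi\W y),\qquad E_0(y)=[y,[g,f]_0]_0,\qquad E(y)=[\tilde y,h].
\]
The space $Q$ and the maps $\iota,E_0$ depend only on $(Y,\mu,\psi)$. Differentiating the projection of $h$ gives, modulo $\cD_Y$,
\begin{align*}
[\tilde g,h]&\equiv[g,[g,f]_0]_0+\mu_\sigma[e_\xi,f]_0+(\mu_t-2\psi_\sigma)[e_\xi,g]_0,\\
[\tilde f,h]&\equiv[f,[g,f]_0]_0+(2\mu_t-\psi_\sigma)[e_\xi,f]_0-\psi_t[e_\xi,g]_0.
\end{align*}
In other words, $E=E_0+\iota\circ M$, where
\begin{equation}\label{M}
Mg=\mu_\sigma f+(\mu_t-2\psi_\sigma)g,\qquad Mf=(2\mu_t-\psi_\sigma)f-\psi_tg.
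\end{equation}

Let $x\in\Pi$ be the projection of $B$. It is nonzero, and in the timed setting it is a multiple of $g$. Since $\Delta_X^2\subset\Delta_Y+\<h\>$, Lemma \ref{FlipLemma}.{\bf iii} yields
\begin{equation}\label{Ex}
E(x)=0.
\end{equation}

If $\rho(Y)=3$, then $\iota$ is injective. If $\rho(Y)=2$, then $\ker\iota$ is the line $\Pi\cap K_Y$, and we let $p$ span it. In that case $E\equiv E_0$ modulo $\cD_Y^2$, and
\begin{equation}\label{Ep}
E_0(p)\equiv0\bmod\cD_Y^2\quad\Longleftrightarrow\quad\II_Y(p,p)=0.
\end{equation}

\subsection{The Case $i\ge1$}
Write
\[
u=\sigma_1,\qquad\dot\mu=D\mu=\mu_t+u\mu_\sigma,\qquad c=\psi_\sigma+u\mu_\sigma+i\dot\mu.
\]
By Lemma \ref{FirstFlips}.{\bf ii}, $(Y,\mu,\psi,u)$ are independent functions on $X_0$, and $\dot\mu$ is independent of all functions on $X_0$. The function
\[
\psi_1=\xi_2-\mu\sigma_2=\psi_t+u(\mu_t+\psi_\sigma)+u^2\mu_\sigma
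\]
is also defined on $X_0$.

\begin{lemma}\label{Riccati}
The function $c$ is defined on $X_0$. Moreover, $\mu_\sigma=\kappa\dot\mu+\kappa_0$, where $\kappa_0$ is a function on $X_0$ and $\kappa$ is a function of $(Y,\mu,\psi,u)$ satisfying
\begin{equation}\label{ric}
(i-1)\,\kappa_u=\kappa^2.
\end{equation}
\end{lemma}

\begin{proof}
Use the coordinates $(Z,\sigma_s,\zeta_s)_{s\ge1}$ on $\cE$, where $\zeta_s=D^s\zeta$. In these coordinates let $B_0=\tilde g$, and let $B_s=\partial/\partial\sigma_s$ for $s\ge1$. For $s\ge1$, the field $B_s$ annihilates the functions on $Z$ and satisfies $[B_s,D]=B_{s-1}$. Starting from $\xi_1=\psi+\mu u$, we obtain by induction
\[
B_s\xi_r=0\quad(r<s),\qquad B_s\xi_s=\mu,\qquad B_s\xi_{s+1}=c-(i-s)\dot\mu.
\]
Partial derivatives of functions on $X_0$ will first refer to the coordinates $(Y_i,\mu)$. Applying $B_i$ to $\xi_{i+1}=\psi_i+\mu\sigma_{i+1}$ gives $c=\partial_{\sigma_i}\psi_i+\mu\,\partial_{\xi_i}\psi_i$, which is a function on $X_0$.

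On the other hand, $c=\psi_\sigma+i\mu_t+(i+1)u\mu_\sigma$. Hence
\[
B_sc=0\quad(s\ge2),\qquad B_1c=(i+1)\mu_\sigma,\qquad B_1^2c=0.
\]
Let $s\le i$ be the largest index, if any, such that $c$ depends on $\sigma_s$ or $\xi_s$. If $s\ge2$, then $B_sc=0$ reads $c_{\sigma_s}+\mu c_{\xi_s}=0$, so $c_{\xi_s}\ne0$. If $s\ge3$, then also
\[
0=B_{s-1}c=c_{\sigma_{s-1}}+\mu c_{\xi_{s-1}}+\big(c-(i-s+1)\dot\mu\big)c_{\xi_s},
\]
which contradicts the independence of $\dot\mu$. Therefore
\[
c=C(Y,\mu,\psi,u,\psi_1)
\]
for some function $C$. When $i=1$, we take $C$ independent of its last argument.

Let $C_1$ denote the derivative of $C$ in its last argument, and put
\[
\eta=B_1\psi_1=c+(1-i)\dot\mu.
\]
Then $B_1\eta=2\mu_\sigma$ and $(i+1)\mu_\sigma=C_u+C_1\eta$. This gives the stated form of $\mu_\sigma$, with $\kappa=(1-i)C_1/(i+1)$. If $i=1$, then $\kappa=0$ and we are done. If $i\ge2$, then $\eta$ is independent of the functions on $X_0$, and
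\[
0=B_1^2c=C_{uu}+2C_{1u}\eta+C_{11}\eta^2+\frac{2C_1(C_u+C_1\eta)}{i+1}.
\]
Thus $C_{11}=0$ and $(i+1)C_{1u}+C_1^2=0$. So $\kappa$ does not depend on $\psi_1$, and it satisfies \eqref{ric}.
\end{proof}

Let $d=f+ug$ be the projection of $D$. In the basis $d,g$, the formulas \eqref{M} become
\[
Md=\big((i+2)\dot\mu-c\big)d-\psi_1g,\qquad Mg=\mu_\sigma d+\big((2i+1)\dot\mu-2c\big)g.
\]
By Lemma \ref{Riccati}, $M=M_0+\dot\mu M_1$, where $M_0$ and $M_1$ are defined on $X_0$ and
\[
M_1d=(i+2)d,\qquad M_1g=\kappa d+(2i+1)g.
\]

Suppose that $\rho(Y)=3$. Choose a left inverse $\pi$ of $\iota$ that depends only on $(Y,\mu,\psi)$. By \eqref{Ex}, $\det(M+\pi E_0)=0$. This is a quadratic equation for $\dot\mu$ with coefficients on $X_0$ and leading coefficient $(i+2)(2i+1)$, which is impossible. Hence $\rho(Y)=2$.

We claim that \emph{if the line $\<x\>$ depends only on $(Y,\mu,\psi)$, then $x\in K_Y$.} Write $x=x_0f+x_1g$ with $x_0,x_1$ functions of $(Y,\mu,\psi)$. Choose a linear form on $Q$, depending only on these variables, whose composite $\chi$ with $\iota$ is nonzero. Then $\ker\chi=\<p\>$. By \eqref{Ex}, $\chi(Mx)$ is a function on $X_0$, so $\chi(M_1x)=0$.

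Put $P=x_1-ux_0$ and $R=\chi(d)$. These are nonzero affine functions of $u$, and $x=x_0d+Pg$. The equation $\chi(M_1x)=0$ reads
\[
\kappa=(i+2)\frac{P_u}{P}-(2i+1)\frac{R_u}{R}.
\]
If $x\notin K_Y$, then $PR_u-RP_u=\chi(x)\neq0$, so $P$ and $R$ are not proportional. Then $\kappa$ is a rational function of $u$ that has a simple pole with residue $i+2$ or $-(2i+1)$. But \eqref{ric} forces the residue at a simple pole to be $1-i$, which is neither of these. This proves the claim.

In the timed setting the claim applies to $x=g$. As $\mu$ varies over a fixed point of $Y$, it follows that $K_Y=\cD_Y\cap\ker\ed t$. Moreover $\II_Y(p,p)=0$, by \eqref{Ex} and \eqref{Ep}.

In the free setting, either $E_0\equiv0\bmod\cD_Y^2$ on all of $\Pi$, or $\<x\>$ is the kernel of $E_0\bmod\cD_Y^2$ and the claim applies. In both cases $\II_Y(p,p)=0$.

Finally, over a fixed point of $Y$ the plane $\Pi$ ranges over an open set of planes. So $\<p\>$ ranges over an open set of lines in $K_Y$, and $\II_Y=0$. This proves \eqref{goal}.

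\subsection{The Case $i=0$}
Now $X=X_0$ has coordinates $(Y,\lambda)$, and $Z=Z_1$ has coordinates $(X,\zeta)$. Let $e=\mu_\lambda f-\psi_\lambda g$, and define $\alpha\in\Pi^*$ by $\alpha(y)=\tilde y\lambda$. Up to functions on $X$, we have $\mu_t=\mu_\lambda\alpha(f)$ and $\mu_\sigma=\mu_\lambda\alpha(g)$, and similarly for $\psi$. Substituting in \eqref{M} gives
\[
E(y)=\iota\big(\alpha(y)e+\alpha(e)y\big)+E_1(y),
\]
where $E_1$ depends only on the point of $X$.

The planes that define $Z\to X$ are the graphs of $\alpha$. By Lemma \ref{OrderOne} and Remark \ref{Krmk}, $\alpha_\zeta\neq0$ and $\alpha_\zeta(x)=0$. By Lemma \ref{FirstFlips}.{\bf i}, $x\notin\<e\>$, so $\alpha_\zeta(e)\ne0$. Scale $x$ so that $x=e^*+ze$, where $e,e^*$ is a basis of $\Pi$ defined on $X$. Differentiating \eqref{Ex} with respect to $\zeta$ gives
\begin{equation}\label{Ezeta}
\alpha_\zeta(e)\,\iota(x)+z_\zeta E(e)=0.
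\end{equation}

\noindent{\bf Case I: $z_\zeta=0$.} This always holds in the timed setting, where $x\in\<g\>$. By \eqref{Ezeta}, $\iota(x)=0$. So $\rho(Y)=2$ and $\<x\>=\<p\>$, and $\II_Y(p,p)=0$ by \eqref{Ex} and \eqref{Ep}. Since $x\notin\<e\>$, the line $\<x\>$ varies with $\lambda$. Hence $\II_Y=0$, and in the timed setting $\ed t(K_Y)=0$.

\smallskip
\noindent{\bf Case II: $z_\zeta\neq0$.} We may take $\zeta=z$. Differentiating \eqref{Ezeta} once more gives
\[
\iota\big(\alpha_{\zeta\zeta}(e)\,x+3\alpha_\zeta(e)\,e\big)=0,
\]
so $\rho(Y)=2$. By \eqref{Ex} and \eqref{Ezeta}, $E_0\equiv0\bmod\cD_Y^2$ on all of $\Pi$. In particular $\II_Y(p,p)=0$, and we are done if $\<p\>$ varies with $\lambda$.

Otherwise we may take $p$ to be a vector field on $Y$, and then $\<p\>=\<e\>$. Complete $p$ to a frame $p,q,f_0$ of $\cD_Y$ with $q\in K_Y$. Modulo $\Delta_Y$, the field $h$ is a nonzero multiple of $[p,f_0]$. Since the planes $\Pi(\lambda)$ span $\cD_Y$, we obtain
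\[
[\cD_Y,[p,f_0]]\subset\cD_Y^2.
\]
Thus $\II_Y(p,\cdot)=0$, which means that $[p,\cD_Y^2]\subset\cD_Y^2$.

Next, $\iota(x)\neq0$, so $E(p)\ne0$ by \eqref{Ezeta}. As $E(p)$ is a multiple of the class of $[p,[p,f_0]]$, we have
\[
[p,[p,f_0]]\equiv\beta\,[q,f_0]\bmod\cD_Y+\<[p,f_0]\>,\qquad\beta\neq0.
\]
The Jacobi identity now gives, modulo $\cD_Y^2$,
\[
\beta\,\II_Y(q,q)\equiv[q,[p,[p,f_0]]]=[[q,p],[p,f_0]]+[p,[q,[p,f_0]]]\equiv0.
\]
Hence $\II_Y=0$. This establishes \eqref{goal} in all cases and completes the proof of Theorem \ref{ChainThm}.\qed

\section{Normal Systems}\label{NormalSec}

\subsection{Split Systems}
A split system is locally a product $N\times\R$, where $N$ carries a rank $2$ distribution $\cD_N$ and the coordinate on $\R$ is unconstrained. In the timed setting, we can arrange that $t$ is either a function on $N$ or the coordinate on $\R$. Call a vector tangent to $N$ \emph{admissible} unless $t$ is a function on $N$ and $\ed t$ is nonzero on it.

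Suppose that $\cD_N^2$ has rank $3$ and has an admissible Cauchy characteristic line field $\ell\subset\cD_N$. Then $N$ is the total prolongation of $(N/\ell,\cD_N^2/\ell)$, and $N\times\R\to(N/\ell)\times\R$ is a reduction. Repeating this step, we reach a product in which $N$ is not a total prolongation. We call such a model \emph{terminal}. Either $\cD_N$ is then integrable, or $\cD_N^2$ has rank $3$ and no such $\ell$ exists. In the latter case we call $N$ \emph{irreducible}.

The proof of the next lemma adapts the arguments of Hilbert and Cartan.

\begin{lemma}\label{Terminal}
A terminal model has the least dimension among all models, and any two terminal models are isomorphic.
\end{lemma}

\begin{proof}
Let $N\times\R$ be a model with $N$ irreducible, and let $G$ be a model whose functions include those on $N$. Let $k$ be maximal such that they include the functions on $N_k=\pr^kN$. Then $\cD_G$ maps into $\cD_{N_k}$. By maximality the image is not a line, so the map is onto. In particular, $\cD_G$ is not integrable.

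Suppose that $b\in\cD_G$ is a Cauchy characteristic of $\cD_G^2$ whose projection to $N$ is admissible. By surjectivity, its image in $\cD_{N_k}$ is a Cauchy characteristic vector of $\cD_{N_k}^2$. If $k=0$, this image vanishes by irreducibility. If $k\ge1$, it is vertical over $N_{k-1}$, because $\cD_{N_k}^2$ is the preimage of the non-integrable rank $2$ distribution $\cD_{N_{k-1}}$. In both cases, \emph{$b$ annihilates the functions on $N$.}

Let $X$ be any model. Apply this observation to $G=\pr^jX$ and the vector fields that are vertical over $\pr^{j-1}X$. By descending induction on $j$, the functions on $N$ are functions on $X$. Since $\cD_X$ maps into a distribution of rank $2$, we have $\dim X>\dim N$.

Now let $\bar N\times\R$ be another terminal model. It is not integrable, so $\bar N$ is irreducible. There are three cases.
\begin{enumerate}[(1)]
\item Neither $\R$-coordinate is the time of the timed setting. Taking $b$ along the factors $\R$, we see that $N$ and $\bar N$ have the same functions. So the products are isomorphic. Adding a suitable function on $N$ to the $\R$-coordinate makes the isomorphism match the given open sets of jets.
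\item Both $\R$-coordinates are the time. Then each model is a Cartan prolongation of the other, so they coincide.
\item The time is a function on $N$ and is the $\R$-coordinate of $\bar N\times\R$. Taking $G=N\times\R$ and $b$ along $\R$, we see that the functions on $\bar N$ are functions on $N$. So is $t$. Hence $\dim N\ge\dim(\bar N\times\R)>\dim N$, which is absurd.
\end{enumerate}

It remains to consider the case in which all terminal models are integrable. A function annihilated by $D$ is defined on every model and is constant along its distribution. If there are $m$ independent such functions, then every model has dimension at least $m+3$. An integrable model has dimension exactly $m+3$, and any two are isomorphic by the Frobenius theorem.
\end{proof}

\subsection{The Factorization Theorem}

\begin{theorem}\label{FactorThm}\leavevmode
\begin{enumerate}[\bf a.]
\item If there is no split model, then any two models have a common descendant.
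\item If there is a split model, then every model has a terminal descendant.
\end{enumerate}
\end{theorem}

\begin{proof}
For a path, let $n_d$ be the number of its members of dimension $d$. Compare two sequences $(n_d)$ at the largest $d$ where they differ. This is a well-ordering. Consider all paths, over all nonempty open subsets of $\cE$, from a given model $X$ to a given model $\bar X$ in case {\bf a}, and from $X$ to any terminal model $\bar X$ in case {\bf b}. Such paths exist by Lemma \ref{OrderOne}. Choose a minimal one.

This path never returns immediately to the model it has just left. None of its interior local maxima is a total prolongation $\pr W$, since by Remark \ref{Krmk}.{\bf C} such a member could be replaced by $W$. So every interior local maximum is the top of a flip.

Record each step as $+$ or $-$, according to the change in dimension. Suppose that $++$ occurs before $--$. A closest such pair gives a segment
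\[
W\leftarrow X_0\leftarrow Z_1\to X_1\leftarrow\cdots\leftarrow Z_k\to X_k\to\bar W.
\]
Write $W=\pr^iY$ with $i$ maximal. Since $X_k$ has a reduction, Theorem \ref{ChainThm} shows that $Y$ is split or has a split reduction. In case {\bf a}, this is impossible. In case {\bf b}, we can replace everything after $W$ by a sequence of reductions leading through $Y$ to a terminal model, which contradicts minimality.

So $++$ never occurs before $--$. Cut the path just before its first $++$. If there is none, cut it at the end, or just before the last step if that step is $+$. Read from $X$ and from $\bar X$, respectively, the two pieces are words in $-$ and $+-$. Hence the model at the cut is a common descendant of $X$ and $\bar X$. This proves {\bf a}.

In case {\bf b}, $\bar X$ has the least possible dimension, so its piece consists of flips only. Flips are reversible, so $\bar X$ is a descendant of $X$.
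\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
A descendant of least dimension is normal, and so is any model of least dimension. Conversely, all descendants of a normal model are obtained from it by flips alone. By Theorem \ref{FactorThm} and Lemma \ref{Terminal}, a normal model therefore has the least dimension in its class. This proves {\bf i}.

The same two results show that two normal models are joined by flips if there is no split model, and are joined by flips to isomorphic terminal models otherwise. Since flips are absolute equivalences, this proves {\bf ii}, {\bf iii} and the second assertion of {\bf iv}.

Finally, suppose that there is no split model, and let $G$ be a model that is not normal. Take a shortest sequence of flips from $G$ to a model $X_0$ that has a reduction $W$. Write $W=\pr^iY$ with $i$ maximal. Then $G\ge Y$: this is clear if the sequence is empty, and otherwise it follows from Theorem \ref{ChainThm}. Since $\dim Y<\dim G$, induction shows that $G$ is a Cartan prolongation of a normal model.
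\end{proof}

Hilbert's question for two arbitrary functions concerns the class of the \emph{trivial system} $(\R^3,T\R^3)$.

\begin{corollary}
A system of corank $3$ is absolutely equivalent to the trivial system if and only if reductions and flips bring it to dimension $3$. In that case, every sequence of reductions and flips can be continued to one that ends in dimension $3$.\qed
\end{corollary}

\section{Rigidity}\label{RigidSec}

\subsection{Finding the Flips of a System}
Flips must satisfy an algebraic condition, which often determines them. A condition of this type appears in \cite{GKS}.

\begin{Prop}\label{FlipTest}
Let $X\leftarrow Z\to\bar X$ be a flip with $X$ not split. Let $\Pi(\lambda)\subset\cD_X$ be the planes that define $Z$, with characteristic lines $\<e\>$.
\begin{enumerate}[\bf i.]
\item $[e,[\Pi,\Pi]]\subset\cD_X^2$ for every $\lambda$.
\item If $\<e\>$ does not depend on $\lambda$, then it determines the flip, and the flip has the form \eqref{quadric}.
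\item In the timed setting, $\<e\>$ does not depend on $\lambda$, and $\ed t(e)=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
We have $K_Z=\<A,B\>=\<\partial_\lambda,e\>$, so {\bf i} is Lemma \ref{FlipLemma}.{\bf iii}. The line $\<e\>$ is independent of $\lambda$ exactly when $K_Z$ is integrable. In the timed setting $K_Z=\cD_Z\cap\ker\ed t$ is integrable, which gives {\bf iii}.

In case {\bf ii}, the $\Pi(\lambda)$ are the planes through $e$, so $Z$ is determined. By the first paragraph of the proof of Lemma \ref{IIzero}, $\II_Z\ne0$. Hence $A$ and $B$ span its only two null lines, and $\bar X$ is determined. Over a point of $U=Z/K_Z$, the lines $\cD_Z/K_Z$ form a surface in $\mathbb P(TU)$. It is ruled by both the $A$-curves and the $B$-curves, and it is not a plane. It is therefore a quadric, which gives \eqref{quadric}.
\end{proof}

\begin{Example}\label{TwoEx}
\emph{There is a class with exactly two normal systems.} Consider
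\[
\dot z=\dot x\dot y,\qquad\dot{\bf w}=P(x)=(x^2,x^3),\qquad\dot{\bf v}=R(y)=(y^2,y^3,y^4).
\]
Adjoining $y_1=\dot y$ to $(t,x,y,z,{\bf w},{\bf v})$ gives a system $X$ of dimension $10$. Adjoining $x_1=\dot x$ instead gives a system $\bar X$. They are the two sides of a flip of the form \eqref{quadric}. The distribution $\cD_X$ is spanned by
\[
f_0=\partial_t+y_1\partial_y+P\cdot\partial_{\bf w}+R\cdot\partial_{\bf v},\qquad f_1=\partial_x+y_1\partial_z,\qquad f_2=\partial_{y_1}.
\]
We find $\cD_X^2=\cD_X+\<\partial_z,\partial_y,P_x\cdot\partial_{\bf w}\>$. So $\rho(X)=3$, and $X$ has no reduction. For $e=\sum a_jf_j$ and $e^*=\sum b_jf_j$ we have, modulo $\cD_X^2$,
\[
[e,[e,e^*]]\equiv a_1(a_1b_0-a_0b_1)\,P_{xx}\cdot\partial_{\bf w}-a_0(a_2b_0-a_0b_2)\,R_y\cdot\partial_{\bf v}.
\]

Apply Proposition \ref{FlipTest} with $\Pi=\<e,e^*\>$. If $\<e\>$ varies with $\lambda$, then $\Pi=\<e,e_\lambda\>$. Since $\Pi$ also varies, $a_0a_1\neq0$ generically. The displayed expression then vanishes only if $e^*\in\<e\>$, which is impossible. If $\<e\>$ is constant, the expression must vanish for all $e^*$, so $\<e\>=\<f_2\>$.

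Thus $X$ has exactly one flip, in either setting. The same computation applies to $\bar X$. By Theorem \ref{MainThm}, $X$ and $\bar X$ are the only normal systems in their class. They are not isomorphic, since their small growth vectors are $(3,6,8,9,10)$ and $(3,6,8,10)$.
\end{Example}

\subsection{Generic Systems}

\begin{proof}[Proof of Theorem \ref{GenericThm}]
Call $X$ \emph{rigid} if it is not split and has neither a reduction nor a flip, on any open set. A rigid system is its own only descendant. By Theorem \ref{FactorThm}, it has no split model and is the only normal model. By Theorem \ref{MainThm}.{\bf iv}, every model is then a Cartan prolongation of $X$. So it suffices to show that generic systems are rigid.

Let $X$ have dimension $n$ and not be rigid. We claim that on some open set, in suitable coordinates, $\cD_X$ is given by one of finitely many rational formulas in a bounded number of functions of $n-1$ variables and at most $m$ functions of $n$ variables. Here $m=2$ in the free setting and $m=1$ in the timed setting.

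If $X$ is split, no function of $n$ variables is needed. If $X$ has a reduction, use \eqref{fg} and take one of $\mu,\psi$ as the fiber coordinate. The other is the only function of $n$ variables.

Suppose that $X$ is not split and has a flip $X\leftarrow Z\to\bar X$. Write the \emph{second} arrow in the form \eqref{fg}, again with one of $\mu,\psi$ as the fiber coordinate. On $Z$ we have
\[
\Delta_Z\subset\Delta_X\subset\Delta_Z^2=\Delta_Z+\<e_\xi,[g,f]_0\>,\qquad\Delta_X\neq\Delta_{\bar X}=\Delta_Z+\<e_\xi\>.
\]
Hence $\Delta_X=\Delta_Z+\<[g,f]_0+\varphi e_\xi\>$ for a function $\varphi$ on $Z$. Choose a coordinate hypersurface $H\subset\bar X$ whose preimage $S\subset Z$ is transverse to the fibers of $Z\to X$. In the timed setting, choose it so that $\ed t|_H\ne0$. Then $X$ is isomorphic to $(S,\Delta_X\cap TS)$.

This distribution is determined by the following data. First, there are the $1$-jets along $H$ of the frame $e_t,e_\sigma,e_\xi$, which are functions of $n-1$ variables. Second, there are the restrictions to $S$ of $\varphi$ and of one of $\mu,\psi$. In the timed setting, $K_Z=\<\partial_\lambda,g\>$ is integrable. So $\mu$ is a function on $\bar X$, $\psi$ is the fiber coordinate, and only $\varphi|_S$ depends on $n$ variables. This proves the claim.

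A change of coordinates involves $n$ further functions of $n$ variables, or $n-1$ in the timed setting. The $r$-jets of the distributions so obtained therefore form a semialgebraic set of dimension at most
\[
(n+2)\frac{r^n}{n!}+O(r^{n-1})\quad\text{(free)},\qquad n\,\frac{r^n}{n!}+O(r^{n-1})\quad\text{(timed)}.
\]
Let $\Sigma$ be its Zariski closure, which has the same dimension. The space of all $r$-jets has dimension $3(n-3)\binom{n+r}{n}$. We have $3(n-3)>n+2$ for $n\ge6$, and $3(n-3)>n$ for $n\ge5$. So $\Sigma$ is a proper subset for large $r$. A system that is not rigid has its $r$-jets in $\Sigma$ on some open set, and the theorem follows.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}[\bf A.]
\item By Thom's transversality theorem, the hypothesis of Theorem \ref{GenericThm} holds for a residual set of smooth systems. For an analytic system on a connected domain, it suffices to check it at one point.
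\item The bounds on $n$ cannot be lowered. A system of dimension at most $4$ is split. In the free setting, a non-split system of dimension $5$ has $\cD^2=TX$, so it has a reduction by Lemma \ref{IIzero}. An irreducible $N$ has dimension at least $5$ in the free setting and at least $4$ in the timed setting. Below the stated bounds the terminal model is therefore integrable, and it is trivial if the system is bracket-generating.
\end{enumerate}
\end{remark}

\end{document}
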